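\documentclass[12pt]{amsart}
\usepackage[hmargin=2.2cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{introtheorem}[1]{\par\medskip\noindent\textbf{Theorem #1.}\itshape}{\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cR}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
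\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator*{\Res}{Res}

\title[Fold and Morin numbers of real projective spaces]{Fold and Morin numbers of real projective spaces: K-theory is sharp up to a bounded shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{Morin number} of an $n$-manifold is the least $k$ for which it has a map to $\R^{n+k}$ without $\Sigma^2$-points. The \emph{fold number} is defined by excluding cusps as well. We determine both numbers for $\RP^n$, for every $n$, up to a bounded error and a bounded shift of $n$. The answer is an explicit expression in the $2$-adic valuations of binomial coefficients. In particular both numbers are always $n/2-O(\log n)$. For almost all $n$ they are $n/2-c(n)+O(\log\log n)$, where $c(n)$ is the number of carries in the binary addition of $n$ and $2n$. The lower bound comes from complex K-theory. The main work is the construction of maps, for which we expand the powers of a stable cohomotopy Euler class in terms of Teichm\"uller lifts. We also prove the conjecture of Feh\'er and Matszangosz that Morin maps lift to fold maps, in the generic case, and show that genericity is needed.
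\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How small can $k$ be if $\RP^n$ has a map to $\R^{n+k}$ with only the mildest singularities? If no singularities are allowed, this is the classical immersion problem. The constructions of Milgram \cite{Milgram} and the obstructions of Davis \cite{Davis} then leave a gap proportional to the number of $1$'s in the binary expansion of $n$.

We study the next two cases. A smooth map of nonnegative codimension is a \emph{Morin map} if it has no $\Sigma^2$-points, that is, if its differential has corank at most one everywhere. It is a \emph{fold map} if it has no points in the closure of the cusp singularity $A_2$, that is, if all its local algebras have dimension at most two. Following Feh\'er and Matszangosz \cite{FM}, the \emph{Morin number} $\mu(M)$ and the \emph{fold number} $\varphi(M)$ of a closed $n$-manifold $M$ are the least $k\ge0$ for which there is such a map $M\to\R^{n+k}$. By general position both are at most $n/2$.

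Terpai \cite{Terpai} computed the best lower bound for $\varphi(\RP^n)$ that Stiefel-Whitney classes can give. In \cite{FM} this bound was transferred to Morin maps and interpreted through Euler characteristics of singularity loci. For fold maps it is sharp if $n$ is odd and has no two adjacent $1$'s in its binary expansion. In general it is far from $n/2$: it is at most $n/3$ if the expansion begins with $11$, and it is trivial for $n=2^t-1$.

To state our result, let $\nu$ be the $2$-adic valuation, and for $p\ge r\ge1$ put
\begin{equation}\label{eq:Phi}
\Phi(p,r)=\min_{0\le b<r}\left(4(p-b)+2\nu\binom pb\right).
\end{equation}
Let $D(n)=2p$, where $p$ is the least integer such that $p\ge\lceil n/2\rceil$ and $\Phi(p,\lceil n/2\rceil)\ge n-1$.

\begin{introtheorem}{\ref{thm:main}}
For every $n\geq1$,
\[ D(n)-2\ \le\ n+\mu(\RP^n)\ \le\ D(n+141), \]
and $\mu(\RP^n)\le\varphi(\RP^n)\le\mu(\RP^n)+1$.
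\end{introtheorem}

The function $D$ is nondecreasing and grows linearly, so the two bounds differ by a bounded amount on average. We have not tried to optimize the constant. Let $c(n)$ be the number of carries in the binary addition of $n$ and $2n$. We deduce (Corollary \ref{cor:asymptotics}) that
\[ n/2-\log_2n-5\le\mu(\RP^n)\le\varphi(\RP^n)\le n/2 \]
for every $n$, and that on a set of integers of density one both numbers equal
\[ n/2-c(n)+O(\log\log n)=n/2-\left(\tfrac12+o(1)\right)\log_2n. \]
The absence of adjacent $1$'s, which plays a central role in \cite{Terpai} and \cite{FM}, is exactly the condition $c(n)=0$.

The proof rests on a statement about families of matrices. K-theory has long been used to obstruct such families, see \cite{Adams}, \cite{Causin}. We show that in corank one its verdict is final up to an absolute constant (Theorem \ref{thm:odd}). This amounts to the vanishing of a power $e^p$ of a stable cohomotopy Euler class over $\RP^d\times\Gr_2(\R^{2r})$.

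In ordinary cohomology $e$ is a sum of three terms, and $e^p$ has an expansion involving binomial coefficients. These terms do not lift to stable cohomotopy. We construct a tower of ring spectra approximating the sphere in which high powers of the three terms have canonical lifts, like the Teichm\"uller representatives of Witt vector theory. The expansion then stays valid with just enough precision to treat the binary digits of $p$ one at a time. Finally, each factor $2$ of a coefficient is traded for two cells of $\RP^\infty$. The main external inputs are Burklund's ring structures on Moore spectra \cite{Burklund} and Toda's theorem on the stable order of $\RP^8$ \cite{Toda}.

\subsection{Results and structure of the paper}

In Section \ref{sec:fold} we compare fold and Morin maps of an arbitrary closed manifold and settle Conjecture 7.6 of \cite{FM}.

In Section \ref{sec:odd} we state the theorem on matrices, prove the K-theory obstruction, and reduce the converse to the vanishing of $e^p$.

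In Section \ref{sec:tower} we construct the tower and the Teichm\"uller lifts. In Section \ref{sec:powers} we use them to prove the vanishing theorem.

In Section \ref{sec:numbers} we deduce the results on projective spaces.

\section{Lifting Morin maps to fold maps}\label{sec:fold}

We will use Feit's h-principle \cite{Feit}: if $M$ is an $n$-manifold, $m\ge n$, and there is a bundle map $TM\to\R^m$ of corank at most one, then there is a Morin map $M\to\R^m$. A Morin map is called \emph{generic} if its jet extension is transversal to the Thom-Boardman strata. Every Morin map of a closed manifold can be perturbed to a generic one.

\begin{theorem}\label{thm:lift}
Let $M$ be a closed $n$-manifold.
\begin{enumerate}
\item For every generic Morin map $f:M\to N$ there is a function $g$ such that $(f,g):M\to N\times\R$ is a fold map.
\item If $m>n$ and $M$ has a fold map to $\R^{m+1}$, then it has a Morin map to $\R^m$.
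\end{enumerate}
Hence $\mu(M)\le\varphi(M)\le\mu(M)+1$, and $\varphi(M)=\mu(M)+1$ whenever $\varphi(M)\ge2$.
\end{theorem}

\begin{proof}
(1) Let $\Sigma_k$ be the set of points $x$ where the local algebra $Q_x$ of $f$ has dimension greater than $k$. By genericity $\Sigma_1\supset\Sigma_2\supset\cdots$ are closed submanifolds, empty for large $k$. Moreover $K=\ker df$ is a line bundle on $\Sigma_1$, and $\Sigma_{k+1}=\{x\in\Sigma_k:K_x\subset T_x\Sigma_k\}$.

Let $\m_x$ be the maximal ideal of $Q_x$. Over $\Sigma_2$ the planes $\m_x/\m_x^3$ form a vector bundle, which contains the canonically oriented line bundle $\m^2/\m^3=(K^*)^{\otimes2}$. Choose a fibrewise linear function $\lambda$ on it which is positive on the positive vectors of this line bundle. A function $g$ on $M$ defines a section $[g]$, whose value at $x$ is the class of $g-g(x)$. The local algebra of $(f,g)$ is $Q_x/(g-g(x))$, so it suffices to find $g$ with $\lambda[g]>0$ on $\Sigma_2$.

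Suppose that $\lambda[g]>0$ on $\Sigma_{k+1}$ for some $k\geq2$. Let $h$ be a smooth function which agrees with the squared distance from $\Sigma_k$ near $\Sigma_k$. Along $\Sigma_k$ the class $[h]$ is half the Hessian of $h$ restricted to $K$. So $\lambda[h]\ge0$ on $\Sigma_k$, with strict inequality off $\Sigma_{k+1}$. By compactness $\lambda[g+Ch]>0$ on $\Sigma_k$ for large $C$. Descending induction on $k$ finishes the proof.

(2) Let $f:M\to\R^{m+1}$ be a fold map. Along its singular set the intrinsic second derivative embeds the trivial line bundle $K^{\otimes2}$ in the cokernel of $df$. So there is a continuous map $v:M\to\R^{m+1}$ with $v(x)\notin\operatorname{im}df_x$ at all singular points. After a perturbation $v$ is nowhere zero. The bundle map $TM\to\R^{m+1}/\R v$ induced by $df$ has corank at most one. Its target is a trivial bundle, since every map $M\to S^m$ is null-homotopic. Now apply Feit's theorem.
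\end{proof}

\begin{example}
Genericity cannot be dropped in (1). The Hopf map $S^3\to S^2\subset\R^3$ has no $\Sigma^2$-points. A lift to a fold map would be a function which is Morse on every Hopf circle. Its fibrewise critical points would form a covering of $S^2$, and so would give a section of the Hopf bundle.
\end{example}

\section{Odd maps and an Euler class over the Grassmannian}\label{sec:odd}

Fix $p\ge r\ge1$. Let $W=\Hom(\R^{2r},\R^{2p})$, and let $F\subset W$ be the set of maps whose kernel has dimension at most one. Let $L$ be the tautological line bundle of $\RP^\infty$. An odd map $S^d\to F$ is the same as a bundle map $2rL\to\R^{2p}$ of corank at most one over $\RP^d$.

\begin{theorem}\label{thm:odd}\leavevmode
\begin{enumerate}
\item If there is an odd map $S^d\to F$, then $d\le\Phi(p,r)+1$.
\item Assume that $p-r\ge20$ and $d\le6(p-r)$. If $d\le\Phi(p,r)-140$, then there is an odd map $S^d\to F$.
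\end{enumerate}
\end{theorem}

Let $U$ be the tautological bundle of $\Gr=\Gr_2(\R^{2r})$. Put
\[ X=\RP^\infty\times\Gr,\qquad X_d=\RP^d\times\Gr,\qquad \xi=L\otimes U\otimes\C. \]
Thus $\dim X_d=d+4r-4$, and $\xi$ has real rank $4$. Restricting linear maps to planes, an odd map $S^d\to F$ gives a nowhere zero section of $L\otimes\Hom(U,\R^{2p})\cong p\xi$ over $X_d$.

\subsection{The K-theory obstruction}

\begin{proof}[Proof of Theorem \ref{thm:odd} (1)]
The oriented Grassmannian is a complex quadric $Q\subset\CP^{2r-1}$, on which $U\otimes\C=H\oplus H^{-1}$ for $H=\mathcal O(1)$. Put $u=H+H^{-1}-2$, and write $L$ also for $L\otimes\C$. The K-theory Euler class of $p\xi$ vanishes, so
\begin{equation}\label{eq:K}
\big((1-LH)(1-LH^{-1})\big)^p=(2-2L-Lu)^p=0\quad\text{in }K(\RP^d\times Q).
\end{equation}
By the Hirzebruch-Riemann-Roch theorem, with $u(z)=e^z+e^{-z}-2$,
\[ \chi(Q,u^iH^{1-r})=\Res_{z=0}\frac{u(z)^ie^{(1-r)z}(1-e^{-2z})}{(1-e^{-z})^{2r}}\,dz=\Res_{z=0}u(z)^{i-r}\,du(z). \]
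This is $2$ for $i=r-1$ and $0$ otherwise. For $0\le b<r$, multiply \eqref{eq:K} by $u^{r-1-b}H^{1-r}$ and push forward to $\RP^d$. Since $L^2=1$, we get
\[ 0=2\binom pb(2-2L)^{p-b}(-L)^b=2^{2(p-b)}\binom pb(1-L). \]
The order of $1-L$ in $K(\RP^d)$ is $2^{\lfloor d/2\rfloor}$ by \cite{Adams}. Therefore $d\le4(p-b)+2\nu\binom pb+1$.
\end{proof}

\subsection{The stable cohomotopy Euler class}

For a virtual bundle $\zeta$ over a CW complex $Z$ and a spectrum $T$, let $\Gamma(Z;\zeta,T)$ be the spectrum of sections of $S^\zeta\wedge T$, and put $T^\zeta(Z)=\pi_0\Gamma(Z;\zeta,T)$. If $T$ is $c$-connective, then $\Gamma(Z;\zeta,T)$ is $(c+\rk\zeta-\dim Z)$-connective.

Let $\Sp$ be the sphere spectrum. A vector bundle $\zeta$ has an Euler class $a_\zeta\in\Sp^\zeta(Z)$, given by $S^0\subset S^\zeta$. It is zero if $\zeta$ has a nowhere zero section. We write $a=a_L$ and $e=a_\xi$. There are Gysin cofibre sequences
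\begin{equation}\label{eq:gysin}
\Gamma(X;\zeta-kL,T)\xrightarrow{\ a^k\ }\Gamma(X;\zeta,T)\longrightarrow\Gamma(X_{k-1};\zeta,T).
\end{equation}
So a class is divisible by $a^k$ if and only if it vanishes on $X_{k-1}$.

The following is a form of Koschorke's singularity method \cite{Koschorke}.

\begin{proposition}\label{prop:metastable}
If $d\le6(p-r)$ and $e^p$ vanishes on $X_d$, then there is an odd map $S^d\to F$.
\end{proposition}

\begin{proof}
We need a section of $(S^d\times F)/\pm\to\RP^d$. The set $Z=W\setminus F$ has codimension $4(p-r)+4$, so $F$ is $(4(p-r)+2)$-connected. A fibration with $c$-connected fibres over a complex of dimension at most $2c+1$ has a section if its stable Euler class vanishes \cite[\S3]{KW}. Here this class is the section given by $0\in W$ of the bundle of spectra with fibre $\Sigma^\infty W/F$, where $W/F$ denotes the mapping cone.

Restriction to planes defines a map
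\[ f:\Sigma^\infty W/F\longrightarrow\Gamma(\Gr;\Hom(U,\R^{2p}),\Sp). \]
It is equivariant for $\pm1$ and carries that Euler class to $e^p|_{X_d}$. Let $\tilde Z=\{(A,U)\in W\times\Gr:A|_U=0\}$, a vector bundle over $\Gr$. By Alexander and Poincar\'e duality and the Thom isomorphism, $H_j(f)$ is the pullback
\[ H_c^{\dim W-j}(Z)\to H_c^{\dim W-j}(\tilde Z). \]
The proper map $\tilde Z\to Z$ is a homeomorphism over the maps with $2$-dimensional kernel. The set of maps with kernel of dimension $k\ge3$ and its preimage have dimension at most
\[ \dim W-k(2p-2r+k)+2(k-2)\le\dim W-6(p-r)-7. \]
So $H_j(f)$ is an isomorphism for $j\le6(p-r)+5$, and the fibre of $f$ is $(6(p-r)+4)$-connected. Hence $f$ is injective on homotopy classes of sections over $\RP^d$.
\end{proof}

Theorem \ref{thm:odd} (2) now follows from the next statement, whose proof occupies Sections \ref{sec:tower} and \ref{sec:powers}.

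\begin{theorem}\label{thm:vanishing}
If $p-r\ge20$ and $d\le\Phi(p,r)-140$, then $e^p$ vanishes on $X_d$.
\end{theorem}

\section{A tower of approximations to the sphere}\label{sec:tower}

\subsection{Construction of the tower}

Put $B=2^8$. Since $\Sp/4$ has a unital multiplication, the spectra $\Sp/4^q$ with $q\ge3$ form a tower of $E_2$-rings by \cite[Theorem 1.5]{Burklund}. So the Moore spectra $M_k=\Sp/B^k$, with $M_0=0$, form a tower of $E_2$-rings. The fibres of the units $\Sp\to M_k$ form the tower $\Sp\xleftarrow{B}\Sp\xleftarrow{B}\cdots$. The fibre of $M_{k}\to M_{k-1}$ is $M_1$, whose identity map is killed by $B$.

For a tower of spectra $G=(0=G_0\leftarrow G_1\leftarrow\cdots)$ define
\[ G\langle s\rangle=\lim_{i+k\le s+1}G_i\wedge M_k, \]
the homotopy limit over the poset of such pairs $i,k\ge0$. Then $G\langle0\rangle=0$. Passing from $s$ to $s+1$ adds maximal elements to the poset. So $G\langle s+1\rangle\to G\langle s\rangle$ is a base change of the product of the maps
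\begin{equation}\label{eq:corner}
G_i\wedge M_k\longrightarrow(G_{i-1}\wedge M_k)\times_{G_{i-1}\wedge M_{k-1}}(G_i\wedge M_{k-1}),\qquad i+k=s+2,\quad i,k\ge1.
\end{equation}
In particular
\begin{equation}\label{eq:fibre}
\fib\big(G\langle s+1\rangle\to G\langle s\rangle\big)\simeq\bigoplus_{i=1}^{s+1}\fib(G_i\to G_{i-1})\wedge M_1,
\end{equation}
and the identity of this spectrum is killed by $B$.

Let $N_0=0$, $N_1=1$ and $N_{i+1}=N_i+\min(N_i,16)$ for $i\geq1$. Then $N_i\ge16i-64$. Let $P$ be the tower of Postnikov truncations $P_i=\tau_{<N_i}\Sp$.

\begin{definition}
Put $T_s=P\langle s\rangle$, and write $\rho$ for the reduction maps $T_{s+1}\to T_s$.
\end{definition}

This is a tower of connective $E_2$-rings with $T_0=0$ and $T_1=H\Z/B$. Roughly speaking, $T_s$ retains the $16i$-stem modulo $B^{s-i}$.

We call a twist \emph{even} if it is an integer combination of complexified bundles. The interchange of two copies of a complex bundle is isotopic to the identity, so $T_s$-cohomology classes with even twists commute.

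\begin{lemma}\label{lem:sqzero}
Let $s\ge1$ and let $\zeta$ be an even twist on $Z$.
\begin{enumerate}
\item If $x\in T_s^\zeta(Z)$, then $x^B$ lifts to $T_{s+1}$.
\item If $x,y\in T_{s+1}^\zeta(Z)$ and $\rho x=\rho y$, then $x^B=y^B$.
\end{enumerate}
\end{lemma}

\begin{proof}
A map of connective $E_2$-rings is a square-zero extension if its fibre $I$ has homotopy only in degrees $[c,2c]$ and the product $\pi_cI\otimes\pi_cI\to\pi_{2c}I$ is zero \cite[7.4.1.18--7.4.1.27]{HA}. We check this for the maps \eqref{eq:corner} with $G=P$.

For $i=1$ we have $k\ge2$, and the map is $H\Z/B^k\to H\Z/B^{k-1}$. For $i\ge2$ put $c=N_{i-1}$ and $J=\fib(P_i\to P_{i-1})$. Then $J$ has homotopy in degrees $[c,2c-1]$, so $I=J\wedge M_1$ has homotopy in degrees $[c,2c]$. The product on $I$ is the smash product of $J\wedge J\to J$ with another map, and $J\wedge J\to J$ is null for degree reasons.

Therefore $T_{s+1}\to T_s$ is a square-zero extension. The obstruction $\partial$ to lifting is a derivation, and its values are killed by $B$ by \eqref{eq:fibre}. So $\partial(x^B)=Bx^{B-1}\partial x=0$. In (2), the difference $x-y$ has square zero and is killed by $B$.
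\end{proof}

\subsection{Teichm\"uller lifts}

Let $\cR_s^\zeta(Z)\subset T_s^\zeta(Z)$ be the image of $\rho$. These groups are closed under products and contain the images of all stable cohomotopy classes. By \eqref{eq:fibre}, both the kernel of $\rho$ and the obstructions to lifting are killed by $B$. So there is a well defined homomorphism
\[ \iota:\cR_s^\zeta(Z)\to\cR_{s+1}^\zeta(Z),\qquad\iota(\rho x)=Bx. \]
Directly from the definition,
\begin{equation}\label{eq:iota}
\rho\iota=B,\qquad\iota\rho=B,\qquad\iota(x)\,y=\iota(x\,\rho y).
\end{equation}

Let $\zeta$ be even and $z\in T_1^\zeta(Z)$. Put $z_1=z$, and use Lemma \ref{lem:sqzero} (1) to choose successively lifts $z_{j+1}$ of $z_j^B$ to $T_{j+1}$. The \emph{Teichm\"uller lifts} of $z$ are
\[ [z]_j=z_j^B\in\cR_j^{B^j\zeta}(Z),\qquad j\ge1. \]
By induction and Lemma \ref{lem:sqzero} (2) they do not depend on the choices. Consequently they are natural in $Z$, and
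\begin{equation}\label{eq:teich}
[zz']_j=[z]_j[z']_j,\qquad\rho[z]_{j+1}=[z]_j^B.
\end{equation}
If $z$ is the image of a stable cohomotopy class $\gamma$, then $[z]_j=\gamma^{B^j}$.

\subsection{Trading powers of two for cells}

The classes in the next lemma are familiar from the study of Mahowald invariants of powers of $2$, cf.\ \cite{Landweber}.

\begin{lemma}\label{lem:ladder}
There are classes $\omega_k\in\Sp^{(1-16k)L}(\RP^\infty)$ with $\omega_0=a$ and $B\omega_k=a^{16}\omega_{k+1}$.
\end{lemma}

\begin{proof}
The manifold $\RP^7$ is parallelizable, $8L$ is trivial over it, and the Thom space of $L$ over it is $\RP^8$. By Atiyah duality, $\Sp^{(1-8t)L}(\RP^7)$ is therefore a stable homotopy group of $\RP^8$. The identity of $\RP^8$ has stable order $16$ \cite[Corollary 3 to Theorem 4.3]{Toda}. Hence $16$ times any class in $\Sp^{(1-8t)L}(\RP^\infty)$ vanishes on $\RP^7$, and so is divisible by $a^8$. Apply this twice to get $\omega_{k+1}$ from $\omega_k$.
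\end{proof}

The following proposition leads from $T_s$ back to the sphere.

\begin{proposition}\label{prop:convert}
Let $s\ge1$, $\rk\zeta\ge4r+62$ and $\gamma\in\Sp^\zeta(X)$. Assume that the image of $\gamma$ in $T_s^\zeta(X)$ is a sum of classes
\[ a^m\iota^u(\theta),\qquad0\le u\le s,\quad m\ge16(s-u),\quad\theta\in\cR_{s-u}^{\zeta-mL}(X). \]
Then $a\gamma$ vanishes on $X_{16s-1}$.
\end{proposition}

\begin{proof}
With $X_{-1}=\emptyset$, consider the maps of towers $G\to G'\leftarrow G''$, where
\[ G_i=\Gamma(X;\zeta,P_i),\qquad G'_i=\Gamma(X_{16i-1};\zeta,P_i),\qquad G''_i=\Gamma(X_{16i-1};\zeta,\Sp). \]
Since the $M_k$ are finite spectra, $\pi_0G\langle t\rangle=T_t^\zeta(X)$. Let $f_t:T_t^\zeta(X)\to\pi_0G'\langle t\rangle$ be the induced map.

\textbf{Step 1: $f_s(\gamma)=0$.} The terms with $i>t$ in the limit defining $G'\langle t\rangle$ are zero. So $f_t$ factors through the restriction to $X_{16t-1}$, and $f_t(a^m\theta)=0$ for $m\ge16t$. Next, suppose that $x=\rho x'$ and $f_t(x)=0$. Then $f_{t+1}(x')$ comes from the fibre \eqref{eq:fibre} for $G'$, so $f_{t+1}(\iota x)=Bf_{t+1}(x')=0$. Hence $f_s$ kills every class $a^m\iota^u(\theta)=\iota^u(a^m\theta)$ of the statement.

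\textbf{Step 2: $\gamma$ vanishes in $\pi_0G''\langle s\rangle$.} The fibre of $G''_i\to G'_i$ is $3$-connective, because
\[ N_i+\rk\zeta-\dim X_{16i-1}\ge(16i-64)+(4r+62)-(16i+4r-5)=3. \]
By \eqref{eq:fibre} the fibre of $G''\langle s\rangle\to G'\langle s\rangle$ is $2$-connective, so this map is injective on $\pi_0$.

\textbf{Step 3.} By Lemma \ref{lem:ladder}, the classes $\omega_k$ define a map of towers of spectra over $\RP^\infty$, from $\Sp\xleftarrow{B}\Sp\xleftarrow{B}\cdots$ to $S^L\xleftarrow{a^{16}}S^{-15L}\xleftarrow{a^{16}}\cdots$. Taking cofibres we get compatible maps $M_k\to S^L/a^{16k}$ extending $a:\Sp\to S^L$. Sections of $S^L/a^{16k}$ are sections of $S^L$ over the sphere bundle of $16kL$. So we obtain compatible maps
\[ G''_i\wedge M_k\longrightarrow\Gamma\big((S^{16i-1}\times S^{16k-1})/\!\pm\,\times\Gr;\ \zeta+L,\ \Sp\big). \]
The limit of the right-hand sides is the spectrum of sections over $\Omega/\!\pm\,\times\Gr$, where
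\[ \Omega=\bigcup_{i+k\le s+1}S^{16i-1}\times S^{16k-1}\ \subset\ S^\infty\times S^\infty. \]
By Step 2, the pullback of $a\gamma$ to $\Omega/\!\pm\,\times\Gr$ is zero. The complex $\Omega$ contains the $(16s-1)$-skeleton of $S^\infty\times S^\infty$. By equivariant cellular approximation, the diagonal of $S^{16s-1}$ can be deformed into $\Omega$. So $a\gamma$ vanishes on $X_{16s-1}$.
\end{proof}

\section{Powers of the Euler class}\label{sec:powers}

\subsection{Transfers from the flag bundle}

Let $\pi:Y\to X$ be the circle bundle of lines $\ell\subset U$, and let $\sigma$ be its involution $\ell\mapsto\ell^\perp$. The Becker-Gottlieb transfer $\tr:T^{\pi^*\zeta}(Y)\to T^\zeta(X)$ is natural in $T$ and satisfies the projection formula. We need an instance of Feshbach's double coset formula \cite{Feshbach}.

\begin{lemma}\label{lem:transfer}
For classes $x,x'$ on $Y$ with coefficients in a ring spectrum and twists pulled back from $X$,
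\[ \tr(x)\tr(x')=\tr(xx')+\tr(x\,\sigma^*x'). \]
\end{lemma}

\begin{proof}
The left side is the transfer of $x\times x'$ from $Y\times_XY$. Cut this bundle along the locus where the two lines form the angle $\pi/4$. One piece retracts fibrewise to the diagonal and the other to the graph of $\sigma$. Their intersection has fibre $O(2)/\{\pm1\}$, which carries a nowhere zero $O(2)$-invariant vector field, so its transfer is zero. The formula follows from the additivity of the transfer. All these properties are identities between stable $O(2)$-maps \cite[IV.2]{LMS}, so they hold with twisted coefficients.
\end{proof}

Consider the integral cohomology classes
\[ \bar\alpha=c_1(L_\C)^2,\qquad\bar\beta=c_1(L_\C)c_1(\ell_\C),\qquad\bar\delta=c_2(U_\C), \]
where $\bar\beta$ lives on $Y$ and the other two on $X$. They satisfy
\begin{equation}\label{eq:relations}
\bar\beta\,\sigma^*\bar\beta=\pi^*(\bar\alpha\bar\delta),\qquad c_2(\xi)=\bar\alpha+\tr\bar\beta+\bar\delta.
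\end{equation}
For the second relation, note that $c_2(\xi)=\bar\alpha+c_1(L_\C)c_1(U_\C)+\bar\delta$. Both $c_1(U_\C)$ and $\tr c_1(\ell_\C)$ reduce to $w_1(U)^2$ modulo $2$, and $2c_1(L_\C)=0$.

Using the complex orientation of $\xi$, we regard $\bar\alpha,\bar\beta,\bar\delta$ as $T_1$-cohomology classes with twist $\xi$. Then the image of $e$ is $\bar\alpha+\tr\bar\beta+\bar\delta$. Moreover $\bar\alpha$ is a multiple of $a^4$, the class $\bar\delta$ is a multiple of $a_U^2$, and $\bar\beta$ and $\pi^*\bar\delta$ are multiples of $a_\ell^2$.

\subsection{A formal model}

Let $\Lambda$ be the graded commutative ring with $\Z$-basis the \emph{monomials} $\alpha^i\delta^b$ and $\alpha^i\delta^bt_h$ for $i,b,h\ge0$. Here $\deg\alpha=\deg\delta=1$, $\deg t_h=h$, and
\begin{equation}\label{eq:t}
t_ht_{h'}=t_{h+h'}+(\alpha\delta)^{h'}t_{h-h'}\qquad(h\ge h').
\end{equation}
We think of $t_h$ as $\tr(\bar\beta^h)$, and of $E=\alpha+t_1+\delta$ as the Euler class. Define multiplicative maps $\chi_1:\Lambda\to\Z[y]$ and $\chi_2:\Lambda\to\Z[y,y']$ by
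\[ \chi_1:(\alpha,\delta,t_h)\mapsto(1,y,0),\qquad\chi_2:(\alpha,\delta,t_h)\mapsto(1,yy',y^h+y'^h). \]
They are jointly injective in each degree, which also shows that $\Lambda$ is associative. We have
\[ \chi_1(E^m)=(1+y)^m,\qquad\chi_2(E^m)=(1+y)^m(1+y')^m. \]

A monomial of degree $m$ has the form
\begin{equation}\label{eq:monomial}
\alpha^{m-b}\delta^{b'}t_{b-b'}\quad(b'\le b)\qquad\text{or}\qquad\alpha^{m-b}\delta^b\quad(\text{then we put }b'=b).
\end{equation}
We call $b$ its \emph{height}.

\begin{definition}
An element $z\in\Lambda$ of degree $m$ is \emph{admissible} if, for all $0\le b\le m$, the coefficients of $y^b$ in $\chi_1(z)$ and in $\chi_2(z)$ are divisible by $2^{\nu\binom mb}$. (The second coefficient is a polynomial in $y'$.)
\end{definition}

For example $E^m$ is admissible. In the smallest case
\[ E^2=\alpha^2+2\alpha t_1+(2+t_0)\alpha\delta+t_2+2\delta t_1+\delta^2, \]
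the term $t_0\alpha\delta$ shows that the coefficients in the monomial basis can miss a factor $2$. They never miss more.

Let $\wt(m)$ be the binary digit sum, so that $\nu\binom mb=\wt(b)+\wt(m-b)-\wt(m)$. If $m_1$ and $m_2$ have no binary $1$ in common, the subadditivity of $\wt$ gives
\begin{equation}\label{eq:kummer}
\nu\binom{m_1+m_2}{b_1+b_2}\le\nu\binom{m_1}{b_1}+\nu\binom{m_2}{b_2}\qquad(0\le b_i\le m_i).
\end{equation}

\begin{lemma}\label{lem:admissible}
Let $z$ be admissible of degree $m$.
\begin{enumerate}
\item Twice the coefficient of the monomial \eqref{eq:monomial} in $z$ is divisible by $2^{\nu\binom mb}$ and by $2^{\nu\binom m{b'}}$.
\item The sum of the terms of $z$ of a given height is admissible.
\item If $m$ and $m'$ have no binary $1$ in common, then $zE^{m'}$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $\alpha^{m-b}\delta^b$ is that of $y^b$ in $\chi_1(z)$. For $b'<b$, the coefficient of $\alpha^{m-b}\delta^{b'}t_{b-b'}$ is that of $y^by'^{b'}$ in the symmetric polynomial $\chi_2(z)$. Twice the coefficient of $\alpha^{m-b}\delta^bt_0$ is the coefficient of $y^by'^b$ in $\chi_2(z)$ minus that of $y^b$ in $\chi_1(z)$. This proves (1). Passing to the terms of height $b$ keeps exactly those terms of $\chi_1(z)$ and $\chi_2(z)$ whose largest exponent is $b$, which gives (2). Part (3) follows from \eqref{eq:kummer}.
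\end{proof}

\subsection{Evaluating the model}

In this subsection $\cR_s$ stands for the ring $\bigoplus_m\cR_s^{m\xi}(X)$. Let $\Lambda^{(j)}\subset\Lambda$ be the subring spanned by the monomials $\alpha^i\delta^b$ and $\alpha^i\delta^bt_h$ with $i,b,h$ divisible by $B^j$. For $j\ge1$ the assignments
\[ \alpha^{B^j}\mapsto[\bar\alpha]_j,\qquad\delta^{B^j}\mapsto[\bar\delta]_j,\qquad t_{hB^j}\mapsto\tr\big([\bar\beta]_j^h\big) \]
define a graded ring homomorphism $\psi_j:\Lambda^{(j)}\to\cR_j$. Indeed, \eqref{eq:teich} and \eqref{eq:relations} give $[\bar\beta]_j\,\sigma^*[\bar\beta]_j=\pi^*([\bar\alpha]_j[\bar\delta]_j)$, so \eqref{eq:t} is respected by Lemma \ref{lem:transfer}. Put $\psi_0=0$. By \eqref{eq:teich}, $\rho\psi_{j+1}$ is the restriction of $\psi_j$.

Next define the subrings
\[ \Lambda_s=\sum_{j=0}^sB^{s-j}\Lambda^{(j)}\ \subset\ \Lambda. \]
Each $\Lambda_s$ is spanned by multiples of monomials. It follows that $\Lambda_s\cap B^u\Lambda=B^u\Lambda_{s-u}$ for $0\le u\le s$.

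\begin{lemma}\label{lem:Theta}
The formula
\[ \Theta_s(B^{s-j}w)=\iota^{s-j}\psi_j(w),\qquad w\in\Lambda^{(j)}, \]
defines ring homomorphisms $\Theta_s:\Lambda_s\to\cR_s$ with the following properties.
\begin{enumerate}
\item $\rho\Theta_{s+1}=\Theta_s$ on $\Lambda_{s+1}$, and $\Theta_s(B^uz)=\iota^u\Theta_{s-u}(z)$ for $z\in\Lambda_{s-u}$.
\item Let $z\in\Lambda_s$ be a multiple of a monomial of degree $m$ and height $b$. Then $\Theta_s(z)$ is $a^{4(m-b)}$ times a class in $\cR_s^{m\xi-4(m-b)L}(X)$. If $b\ge r$, then $\Theta_s(z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to check that $\Theta_s$ is well defined on multiples of each monomial $w$. If $w\in\Lambda^{(j')}$ and $j\le j'\le s$, then $\iota^{s-j}\psi_j(w)=B^{j'-j}\iota^{s-j'}\psi_{j'}(w)$ by \eqref{eq:iota}, as required. For $w\in\Lambda^{(j)}$ and $w'\in\Lambda^{(j')}$ with $j\le j'$, the same identities give
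\[ \iota^{s-j}\psi_j(w)\cdot\iota^{s-j'}\psi_{j'}(w')=\iota^{s-j}\big(\psi_j(w)\cdot\rho^{s-j}\iota^{s-j'}\psi_{j'}(w')\big)=B^{s-j'}\iota^{s-j}\psi_j(ww'). \]
So $\Theta_s$ is multiplicative. Part (1) also follows from \eqref{eq:iota}.

For (2), it suffices to consider $\psi_j(w)$ for a monomial $w$. Since $\bar\alpha=a^4\theta$ for some class $\theta$, we have $[\bar\alpha]_j=a^{4B^j}[\theta]_j$, which gives the first claim. In the same way $\psi_j(w)$ is either a multiple of $a_U^{2b}$ or the transfer of a multiple of $a_\ell^{2b}$. The inclusions $\ell\subset U\subset\R^{2r}$ are nowhere zero sections of $2r\ell$ and $2rU$, so these Euler classes vanish for $b\ge r$.
\end{proof}

\begin{proposition}\label{prop:expansion}
If $s=0$, or if $B^{s+2}$ divides $m$, then $E^m\in\Lambda_s$ and $\Theta_s(E^m)=e^m$ in $\cR_s$.
\end{proposition}

\begin{proof}
The case $s=0$ is trivial. We first show that $E^m\in\Lambda_s$ as soon as $B^{s+1}$ divides $m$. Suppose that the monomial \eqref{eq:monomial} lies in $\Lambda^{(j)}$ but not in $\Lambda^{(j+1)}$, where $j<s$. Then one of $b,b'$, call it $b''$, is not divisible by $B^{j+1}$, so
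\[ \nu\binom m{b''}\ge\nu(m)-\nu(b'')\ge8(s+1)-(8j+7)=8(s-j)+1. \]
By Lemma \ref{lem:admissible} (1), its coefficient in $E^m$ is divisible by $B^{s-j}$, as required.

It is now enough to prove the identity for $m=B^{s+2}$, and we use induction on $s$. The map $\Theta_1$ is the restriction of the homomorphism on $\Lambda$ given by $(\alpha,\delta,t_h)\mapsto(\bar\alpha,\bar\delta,\tr\bar\beta^h)$. This sends $E$ to the image of $e$, which proves the case $s=1$. Assume the identity for $s$. Since $E^m\in\Lambda_{s+1}$, the classes $\Theta_{s+1}(E^m)$ and $e^m$ in $\cR_{s+1}$ are defined, and they have the same reduction. By Lemma \ref{lem:sqzero} (2) their $B$-th powers are equal. This is the identity for $s+1$.
\end{proof}

\subsection{Proof of the vanishing theorem}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
We may assume that $d\ge4(p-r)$, since otherwise $\dim X_d<4p$. Put
\[ s=\left\lceil\frac{d+64-4(p-r)}{16}\right\rceil,\qquad v=\nu\binom p{r-1}. \]
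The term $b=r-1$ of \eqref{eq:Phi} gives $d\le4(p-r)+2v-136$. Hence
\begin{equation}\label{eq:s}
8s\le v-28.
\end{equation}
Call a class in $T_s^{p\xi}(X)$ \emph{negligible} if it is a sum of classes
\begin{equation}\label{eq:negligible}
a^m\iota^u(\theta),\qquad0\le u\le s,\quad m+16u\ge d+2,\quad\theta\in\cR_{s-u}^{p\xi-mL}(X).
\end{equation}

\textbf{The image of $e^p$ is negligible.} Split the binary expansion of $p$ as $p=p'+p''$, where $p'$ consists of some of the leading digits. We prove by induction on the number of these digits that there is an admissible $z\in\Lambda_s$ of degree $p'$ such that
\begin{enumerate}
\item[(a)] $e^p-\Theta_s(z)e^{p''}$ is negligible, and
\item[(b)] the height $b$ of every term of $z$ satisfies $b\le r-1<b+p''$.
\end{enumerate}
For $p'=0$ take $z=1$. For $p''=0$ condition (b) forces $z=0$, which is our claim.

For the inductive step let $2^k$ be the leading digit of $p''$. If $b$ is a height occurring in $z$, then by \eqref{eq:kummer}
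\[ v\le\nu\binom{p'}b+\nu\binom{p''}{r-1-b}\le\nu\binom{p'}b+k. \]
So by Lemma \ref{lem:admissible} (1) all coefficients of $z$ have valuation at least $v-k-1$. Put
\[ s'=\min\big(s,\ \max(0,\lfloor k/8\rfloor-2)\big),\qquad u=s-s'. \]
If $u>0$, then $8s'\ge k-23$, so $8u\le v-k-5$ by \eqref{eq:s}. In either case $z=B^uz'$ with $z'\in\Lambda_{s'}$. Proposition \ref{prop:expansion} applies to $s'$ and $m=2^k$. Therefore $\tilde z=zE^{2^k}$ lies in $B^u\Lambda_{s'}\subset\Lambda_s$, and
\[ \Theta_s(z)\,e^{2^k}=\iota^u\big(\Theta_{s'}(z')\,e^{2^k}\big)=\iota^u\Theta_{s'}\big(z'E^{2^k}\big)=\Theta_s(\tilde z). \]

Write $q'=p'+2^k$ and $q''=p''-2^k$. By Lemma \ref{lem:admissible} (3), $\tilde z$ is admissible of degree $q'$. Let $\tilde z_b\in\Lambda_s$ be its part of height $b$. If $b\ge r$, then $\Theta_s(\tilde z_b)=0$ by Lemma \ref{lem:Theta} (2).

Suppose next that $b+q''\le r-1$, and put $w=\nu\binom{q'}b$. By \eqref{eq:kummer} we have $\nu\binom p{b+q''}\le w$, so
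\[ d+140\le\Phi(p,r)\le4(q'-b)+2w. \]
By Lemma \ref{lem:admissible} (1), $\tilde z_b$ is divisible by $B^{u'}$, where $u'=\max(0,\lfloor(w-1)/8\rfloor)$. If $u'\ge s$, then $\Theta_s(\tilde z_b)\in\iota^s\cR_0=0$. Otherwise Lemma \ref{lem:Theta} shows that $\Theta_s(\tilde z_b)e^{q''}$ has the form $a^{4(q'-b)}\iota^{u'}(\theta)$. It is negligible, because
\[ 4(q'-b)+16u'\ge4(q'-b)+2w-16\ge d+2. \]
The sum of the remaining parts $\tilde z_b$ is admissible by Lemma \ref{lem:admissible} (2), and it satisfies (a) and (b) for the splitting $p=q'+q''$. This completes the induction.

\textbf{The class $e^p$ vanishes on $X_d$.} Put $A=d+2-16s$ and $\zeta=p\xi-AL$. Then
\[ 3\le4(p-r)-77\le A\le4(p-r)-62. \]
So $\rk\zeta\ge4r+62$ and $\dim X_{A-1}\le4p-67$. By \eqref{eq:gysin}, multiplication by $a^A$ is an isomorphism $T^\zeta(X)\to T^{p\xi}(X)$ for every connective spectrum $T$, in particular for $\Sp$ and $T_s$.

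Write $e^p=a^A\gamma$. In each term \eqref{eq:negligible} we have $m-A\ge16(s-u)\ge0$. Cancelling $a^A$, we see that $\gamma$ satisfies the hypothesis of Proposition \ref{prop:convert}. So $a\gamma$ is divisible by $a^{16s}$, and $e^p$ is divisible by $a^{A-1+16s}=a^{d+1}$.
\end{proof}

\section{The fold and Morin numbers of projective spaces}\label{sec:numbers}

Since $0\le\nu\binom pb\le\log_2p$, we have
\begin{equation}\label{eq:size}
4(p-r+1)\le\Phi(p,r)\le4(p-r+1)+2\log_2p.
\end{equation}
In particular $D(n)$ exists and $D(n)\le2n$. The function $D$ is nondecreasing, because $\Phi(p,r)$ is nonincreasing in $r$.

\begin{theorem}\label{thm:main}
For every $n\ge1$,
\[ D(n)-2\ \le\ n+\mu(\RP^n)\ \le\ D(n+141), \]
and $\mu(\RP^n)\le\varphi(\RP^n)\le\mu(\RP^n)+1$.
\end{theorem}

\begin{proof}
The last statement is contained in Theorem \ref{thm:lift}. Recall that $T\RP^n\oplus\R=(n+1)L$.

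A Morin map $\RP^n\to\R^m$ gives a bundle map $(n+1)L\to\R^{m+1}$ of corank at most one. Restrict it to $2rL$, where $r=\lceil n/2\rceil$, and choose $p$ with $2p\in\{m+1,m+2\}$. By Theorem \ref{thm:odd} (1) we have $\Phi(p,r)\ge n-1$. So $D(n)\le2p\le m+2$.

Conversely, put $r=\lceil(n+141)/2\rceil$ and $2p=D(n+141)$, so that $n\le\Phi(p,r)-140$. We have $\log_2p\le\log_2(n+141)\le8+n/6$, so \eqref{eq:size} gives $p-r\ge n/6+30$. Hence Theorem \ref{thm:odd} (2) applies with $d=n$. It gives a bundle map $2rL\to\R^{2p}$ of corank at most one over $\RP^n$. Restrict it to $T\RP^n\subset2rL$ and apply Feit's theorem.
\end{proof}

\begin{example}
Since $w(\RP^{31})=1$, the avoiding ideals of \cite{FM} give no obstruction for $\RP^{31}$. On the other hand $\Phi(20,16)=28$ and $D(31)=42$. So there is no Morin map $\RP^{31}\to\R^{39}$ and no fold map $\RP^{31}\to\R^{40}$.
\end{example}

\begin{corollary}\label{cor:asymptotics}
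The following statements hold for $\mu=\mu(\RP^n)$, and also for $\varphi(\RP^n)$.
\begin{enumerate}
\item $n/2-\log_2n-5\le\mu\le n/2$ for every $n$.
\item The average of $|n+\mu-D(n)|$ over $n\le N$ is bounded independently of $N$.
\item If neither $n$ nor $3n$ is within distance $10\log_2n$ of a multiple of $2^g$, then
\[ \mu=n/2-c(n)+O(g), \]
with an absolute implied constant.
\item On a set of integers $n$ of density one,
\[ \mu=n/2-c(n)+O(\log\log n)=n/2-\left(\tfrac12+o(1)\right)\log_2n. \]
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By \eqref{eq:size}, $D(n)\ge3n/2-\log_2n-5/2$. The upper bound is general position.

(2) The sum of $D(n+141)-D(n)$ over $n\le N$ telescopes and is at most $141D(N+141)=O(N)$.

(3) We may assume that $n$ is large. Let $m\in\{n,n+141\}$ and $r=\lceil m/2\rceil$, and let $2p$ be $D(m)$ or $D(m)-2$. By \eqref{eq:size} we have $|4p-3n|\le3\log_2n$, and only those $b$ with $|2b-n|\le2\log_2n$ can give the minimum in \eqref{eq:Phi}. For these $b$ we also have $|4(p-b)-n|\le7\log_2n$. By assumption, the binary digits of $2b$ and $4(p-b)$ from position $g$ on agree with those of $n$, and the digits of $4p$ agree with those of $3n$. Therefore
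\[ \nu\binom pb=\wt(2b)+\wt(4(p-b))-\wt(4p)=2\wt(n)-\wt(3n)+O(g)=c(n)+O(g). \]
So $\Phi(p,r)=4p-2n+2c(n)+O(g)$. This number is at least $m-1$ for $2p=D(m)$, and less than $m-1$ for $2p=D(m)-2$. Hence $D(m)=3n/2-c(n)+O(g)$, and Theorem \ref{thm:main} applies.

(4) For $g=\lceil2\log_2\log_2N\rceil$, the hypothesis of (3) fails for only $O(N/\log N)$ integers $n\in[N,2N]$. By the law of large numbers, both $\wt(n)$ and $\wt(3n)$ equal $(\frac12+o(1))\log_2n$ on a set of density one. So the same is true of $c(n)$.
\end{proof}

\begin{remark}
The two bounds in Theorem \ref{thm:main} are not always within a constant of each other. The function $D$ has occasional jumps of logarithmic size, for instance near powers of two. The theorem locates the corresponding jumps of the fold and Morin numbers only up to a bounded shift of $n$. Finding their exact position would need a finer obstruction than the one used here.
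\end{remark}

\end{document}
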